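# A knotted triangle from seven tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, without computer or knot diagram, of Lutz's theorem on small non-constructible 3-spheres and 3-balls. We decorate an octahedron to obtain a 10-vertex sphere containing a closed chain of tetrahedra, made of three copies of one block of seven. Coning each block and joining the three apexes produces a triangle. The Wirtinger presentation of the trefoil group can be read off from its complement.

## 1. Introduction

A pure $d$-dimensional simplicial complex is *constructible* if it is a simplex, or the union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex. Shellable complexes are constructible. A triangulated ball is *strongly non-shellable* if no facet can be removed so that the remaining facets form a ball.

**Theorem (Lutz [8]).** *There is a non-constructible 3-sphere with 13 vertices and 56 facets. There are two non-isomorphic, strongly non-shellable, non-constructible 3-balls with 12 vertices and 37 facets that have no rectilinear embedding in $\mathbb R^3$.*

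**Previous work.** Lickorish [7] obtained non-shellable spheres from knotted triangles. Hachimori and Ziegler [6] showed that every knotted triangle prevents constructibility. We use their result in the following form. An *empty triangle* is a cycle of three edges that does not bound a 2-face.

**Lemma (Hachimori–Ziegler).** *If $K$ is an empty triangle in a constructible 3-sphere $\Sigma$, then $\pi_1(\Sigma\setminus K)$ is abelian.*

Lutz thickens a drawing of a trefoil to a ball with 46 facets, completes it to a sphere with 74 facets, and shrinks the sphere by a computer search through bistellar flips. His final examples are presented as facet lists. Benedetti and Lutz [2] apply the same method to other knots, and the recent 13-vertex constructible non-shellable sphere of Benedetti and Menara [3] also comes from a flip search.

I know of no computer-free proof of the Theorem, and of no non-constructible 3-sphere with fewer than 13 vertices. All 3-spheres with at most 11 vertices are shellable [10]. A smaller non-constructible ball, with 11 vertices and 35 facets, was found by Durhuus and Pavelka [5].

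**What is new.** The statement is Lutz's; the construction and its verification are new. The drawings, long facet lists and computer search are replaced by one block of seven tetrahedra and a symmetry of order three. Sections 2 and 3 produce a 13-vertex sphere with a knotted triangle. Section 4 obtains all three examples from it by local changes. Section 5 gives a short covering-space proof of the Lemma, so we do not rely on [6] either.

I arrived at the construction by symmetrizing the part of Lutz's sphere that avoids the knot. I do not claim that the resulting examples are isomorphic to his.

**Conventions.** Vertices are the digits $0,\dots,9$ and the letters $a,b,c$. Faces are written as words, and $*$ denotes the join. For example, $\{a,b\}*\{167,679\}$ consists of four tetrahedra. The symmetry is
$$\rho=(1\,2\,3)(4\,5\,6)(7\,8\,9)(a\,b\,c),\qquad \rho(0)=0.$$
"Images" means images under the powers of $\rho$.

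Besides elementary topology [9], we use two classical facts. Triangulated 2-spheres are shellable, and a polyhedral 2-sphere in $S^3$ bounds a ball on each side (Alexander [1]).

To *retriangulate* a 3-ball in a complex is to replace it by another 3-ball with the same boundary, whose interior faces do not occur in the rest of the complex. The new complex is homeomorphic to the old one, by a map that is the identity outside the interior of the ball.

## 2. The construction

**A sphere with ten vertices.** Let $O$ be the solid octahedron with opposite vertex pairs $15$, $26$, $34$, cut along the diagonal $15$ into the tetrahedra $1235$, $1356$, $1456$, $1245$. Its boundary is $\rho$-invariant. It consists of $123$, $456$ and the images of $136$ and $146$.

Attach the following tetrahedra in order, each together with its images:

- $1367$ along $136$;
- $1467$ along $146$ and $167$;
- $3679$ along $367$ and $369$.

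Each is attached along a disc, so the result is a ball. Its boundary consists of $123$, $456$ and the images of $467$, $679$, $379$, $239$. Add the cone with apex $0$ over this boundary to obtain a 3-sphere.

This sphere consists of
$$V=O\cup 0123\cup 0456$$
and 21 further tetrahedra, which we arrange in three blocks $P_a$, $P_b=\rho P_a$ and $P_c=\rho^2P_a$:
$$
\begin{array}{c|ccccccc}
P_a&1467&0467&0679&0379&0239&2359&2589\\
P_b&2458&0458&0478&0178&0137&1367&3679\\
P_c&3569&0569&0589&0289&0128&1248&1478
\end{array}
$$
Read row by row, they form a closed chain in which consecutive tetrahedra share a triangle. Within a row each tetrahedron brings a new vertex, so each block is a ball.

The boundary of $P_a$ has 16 triangles:

- the two ends $147$ and $258$;
- the four triangles $146$, $046$, $023$, $235$, which lie in $V$;
- the fan $F_7=\{167,679,379,037,047\}$;
- the fan $F_9=\{359,589,289,029,069\}$.

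Here $F_9=\rho^2F_7$, and we put $F_8=\rho F_7$.

**Inserting the triangle.** Retriangulate the three blocks as the cones $a*\partial P_a$, $b*\partial P_b$ and $c*\partial P_c$. Then retriangulate the bipyramid $a258\cup b258$ as
$$ab25\cup ab28\cup ab58,$$
and do the same for its two other images.

The result is a 3-sphere $S$ with 13 vertices and $6+3\cdot16+3=57$ facets. The edges $ab$, $bc$, $ca$ form an empty triangle $K$. The facets outside $O$ are permuted by $\rho$.

## 3. The triangle is knotted

Since $K$ is an induced subcomplex, $S\setminus K$ deformation retracts, linearly in each simplex, onto the subcomplex induced on the digits. This subcomplex is
$$X=V\cup F_7\cup F_8\cup F_9 .$$
We use the contractible set $O$ as base point.

The space $V$ is an octahedron with two caps whose tips are identified. So $\pi_1(V)$ is infinite cyclic, generated by the loop $t$ that runs from the face $123$ through $0$ to the face $456$.

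To obtain $X$ from $V$, first attach the three arcs
$$x=(1,7,4),\qquad y=(2,8,5),\qquad z=(3,9,6).$$
Then attach the three fans, which are heptagons with disjoint interiors. The boundary of $F_7$ is the cycle $(1,6,9,3,0,4,7,1)$, which reads $z^{-1}tx^{-1}$. So $F_7$ gives the relation $t=zx$, and by symmetry the other fans give $t=xy$ and $t=yz$. Hence
$$\pi_1(S\setminus K)=\langle x,y,z\mid xy=yz=zx\rangle .$$
This is the trefoil group. Sending $x,y,z$ to the three transpositions maps it onto the symmetric group on three symbols, so it is not abelian.

By the Lemma, $S$ is not constructible. The same holds after any retriangulation of a ball whose interior misses $K$, since this does not change $\pi_1(S\setminus K)$.

## 4. Proof of the Theorem

In $S$, each of $0,a,b,c$ is adjacent to all other vertices. From the description of $X$, the non-edges of $S$ are $26$, $34$ and the images of $27$ and $57$. They form the path
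$$5-7-2-6-8-3-4-9-1. \tag{1}$$

### The two balls

Since $19$ is a non-edge, we may retriangulate the octahedron $\{a,b\}*\{167,679\}$ as $\{a,b\}*\{169,179\}$. Call the new sphere $S'$. Let $B$ and $B'$ be the balls obtained by deleting the vertex $0$ from $S$ and $S'$. Both contain $K$.

Their common boundary is the link of $0$. It consists of $123$, $456$ and the images of the cone $a*H$, where $H$ is the hexagon
$$H=\{23,\,37,\,47,\,46,\,69,\,29\}.$$
This makes 20 triangles, so each ball has $57-20=37$ facets. Each has 12 vertices, all on the boundary.

*They are not isomorphic.* The non-edges of $B$ form the path (1), whereas those of $B'$ include the cycle $26,67,27$.

*They are not constructible.* The 2-sphere $\partial B$ is shellable, so it and the cone $0*\partial B$ are constructible. If $B$ were constructible, then $S=B\cup(0*\partial B)$ would be too. The same applies to $B'$ and $S'$.

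*They have no rectilinear embedding.* By Alexander's theorem, a rectilinear embedding in $\mathbb R^3$ would extend to a homeomorphism from $S$ or $S'$ to $S^3$. It would carry $K$ to the boundary of a flat triangle, whose complement has fundamental group $\mathbb Z$. This contradicts Section 3.

*They are strongly non-shellable.* We first check that no facet contains two boundary triangles. Up to symmetry there are four cases.

- A facet of $O$ cannot contain both $123$ and $456$.
- A facet of $B$ with one letter is the cone from $a$ over one of $146$, $235$, $167$, $679$, $379$, $359$, $589$, $289$. None of these triangles is on the boundary, and none has two edges in $H$.
- A facet with two letters is $ab*e$, with $e\in\{25,28,58\}$. Since $e\notin H$, only $b*e$ can be on the boundary.
- The four new facets of $B'$ contain only one boundary triangle in all, namely $a69$.

So every facet has a vertex $v$ at which its three triangles are all interior. Removing the facet turns these three into boundary triangles and keeps the old boundary triangles at $v$. The link of $v$ in the new boundary then contains two edge-disjoint cycles. Hence what remains is not a ball.

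### The sphere with 56 facets

We save one facet of $S$ by exchanging the vertex $9$ for a new vertex on the edge $36$.

The edge $36$ lies in the four facets $1356$, $b136$, $c356$, $bc36$. Subdivide it at its midpoint, splitting each of these facets in two. Now there are 14 vertices and 61 facets, and $36$ is a non-edge.

The star of $9$ is unchanged. It consists of the 16 facets
$$\{a,c\}*F_9,\qquad \{a,b\}*\{379,679\},\qquad bc39,\quad bc69 .$$
Replace them by the 11 facets
$$\{a,c\}*\{358,368,268,026\},\qquad a367,\quad b367,\quad bc36 .$$
The first eight form the suspension of a triangulated hexagon. The last three are attached in turn along the discs $a36$, $367$ and $b36\cup c36$. So the 11 facets form a ball. Both balls have the boundary
$$\{a,c\}*\{35,58,28,02,06\},\qquad \{a,b\}*\{37,67\},\qquad bc3,\quad bc6 .$$
Every interior face of the new ball contains one of $36$, $38$, $68$, $26$. These are non-edges, by the subdivision and (1), so the replacement is a retriangulation.

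We obtain a 3-sphere with 13 vertices and $61-16+11=56$ facets. The interiors of the stars of $36$ and $9$ miss $K$, so this sphere is not constructible. ∎

## 5. Proof of the Lemma

As in [6], we use induction along the construction, and the key point is that any two edges of a triangle meet. We need one elementary property of constructible complexes.

> **(C)** Any two facets containing a given face $\sigma$, possibly empty, are joined by a sequence of facets containing $\sigma$ in which consecutive facets share a face of codimension one.

This follows by induction. If $\sigma$ lies in both parts of a decomposition, then it lies in a facet of their intersection, and that facet links the two parts.

Let $U$ be the set of points of $\Sigma$ at which the barycentric coordinates of the vertices of $K$ have sum strictly between $1/2$ and $1$. This is an open regular neighbourhood of $K$ with its core removed, so $\pi_1(U)=\mathbb Z^2$.

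Take the connected covering of $\Sigma\setminus K$ corresponding to the image of $\pi_1(U)$. It has a section $u$ over $U$. It suffices to find a section over all of $\Sigma\setminus K$. Then the covering has one sheet, and $\pi_1(\Sigma\setminus K)$ is a quotient of $\mathbb Z^2$.

For a triangle or tetrahedron $\sigma$, the sets $\sigma\setminus K$ and $\sigma\cap U$ are convex. Two sections that agree at one point of such a set therefore agree on all of it. If $\sigma$ meets $K$, call a section *standard on $\sigma$* if it equals $u$ on $\sigma\cap U$.

**Claim.** *For every constructible 3-dimensional subcomplex $C\subseteq\Sigma$, there is a section over $C\setminus K$ that is standard on each tetrahedron of $C$ containing an edge of $K$. If $C$ contains no edge of $K$, the value of the section at any one point can be prescribed.*

This is clear for a tetrahedron. Otherwise let $C=C_1\cup C_2$ be a decomposition, with $D=C_1\cap C_2$. We first choose sections $s_1,s_2$ for $C_1,C_2$, as in the Claim, that agree on some triangle of $D$.

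- Suppose one part contains no edge of $K$. Choose the section for the other part first, and match it at a point of $D\setminus K$. If neither part contains an edge of $K$, start with a part containing the prescribed point.
- Suppose each part contains an edge of $K$. These edges share a vertex $v$, which lies in a triangle of $D$. By (C), $s_i$ is standard on every tetrahedron of $C_i$ containing $v$. So $s_1$ and $s_2$ agree on that triangle.

Agreement now passes from any triangle of $D$ to any adjacent one. If their common edge is not in $K$, the sections agree at its midpoint. If it is in $K$, both sections are standard on both triangles. By (C), $s_1=s_2$ on all of $D\setminus K$, so they glue to the required section.

This proves the Claim, and the case $C=\Sigma$ proves the Lemma. ∎

## 6. Higher dimensions

Lutz's corollary follows by the same constructions as in [8].

**Corollary.** *For every $d\ge3$ there is a non-constructible $d$-sphere with $d+10$ vertices. There is also a non-constructible $d$-ball with $d+9$ vertices and 37 facets that has no rectilinear embedding in $\mathbb R^d$.*

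*Proof.* We use the standard fact that links in constructible complexes are constructible [4].

Let $\Sigma$ be a PL sphere with a vertex $v$, and let $w$ be a new vertex. The one-point suspension $(w*\Sigma)\cup(v*(\Sigma-v))$ is a PL sphere with one more dimension and one more vertex, in which $\Sigma$ is the link of $w$. Iterating gives the spheres.

For $d>3$, take the ball $\sigma*B$, where $\sigma$ is a simplex on $d-3$ new vertices. The link of $\sigma$ is $B$, so this ball is not constructible. A rectilinear embedding in $\mathbb R^d$ would embed $B$ by geodesic simplices in the unit 3-sphere normal to $\sigma$. There $K$ would lie in a great 2-sphere, and so be unknotted. Alexander's theorem gives the same contradiction as in Section 4. ∎
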